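\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\setlist[enumerate]{label=(\roman*)}

\title{Existence and nonexistence of uniformly most reliable graphs\\ of fixed corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple graph on $n$ vertices and $m$ edges is a \emph{uniformly most reliable graph} (UMRG) if, for every probability of independent edge failure, no simple graph with the same $n$ and $m$ is more likely to stay connected. The corank of such a graph is $m-n+1$. UMRGs always exist in corank at most $4$. Romero and Safe found infinitely many classes of corank $5$ without a UMRG, and Romero showed that corank $5$ has only finitely many UMRGs. We prove that there are infinitely many coranks having only finitely many UMRGs. We also show that corank $6$ is not one of them: for large $n$, a UMRG of corank $6$ on $n$ vertices exists if and only if $n\not\equiv1,4\pmod{15}$. This confirms a conjecture of Landgren and Steif. Finally, we give infinitely many classes of corank $8$ without a UMRG. It follows that a conjecture of Ath and Sobel fails infinitely often in each of the four coranks that it concerns.
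\end{abstract}

\section{Introduction}

Let the edges of a graph $G$ fail independently with probability $\rho$. The probability $R_G(\rho)$ that the surviving edges connect all the vertices is the \emph{reliability} of $G$. Write $\mathcal C_{n,m}$ for the class of connected simple graphs on $n$ vertices and $m$ edges, and call $m-n+1$ the \emph{corank} of the class and of its members. A member of $\mathcal C_{n,m}$ that maximizes $R_G(\rho)$ for all $\rho\in[0,1]$ at once is a \emph{uniformly most reliable graph} (UMRG).

Boesch~\cite{Boesch} conjectured that every nonempty class has a UMRG. This holds in corank at most $4$ by the work of Boesch, Li, and Suffel~\cite{BLS} and Wang~\cite{Wang}, as corrected by Landgren and Steif~\cite{LS}. It fails for infinitely many dense classes~\cite{Kelmans,Myrvold,BC}. For sparse classes, the following was proposed.

\begin{conjecture}[Ath and Sobel~\cite{AS}]\label{conj:AS}
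For $5\le c\le 8$, every class of corank $c$ with at least $2c-2$ vertices has a UMRG.
\end{conjecture}

Romero and Safe~\cite{RS} refuted this by showing that $\mathcal C_{12s+4,12s+8}$ has no UMRG for any $s\geq1$. Landgren and Steif~\cite{LS} found further counterexamples of corank $5$, and Romero~\cite{Romero} then excluded every class of corank $5$ with $n\geq167$. Brand, Cohen, Haber, and Barzel~\cite{BCHB} showed that a large UMRG of fixed corank must be a subdivision of a cubic graph that is most reliable near $\rho=0$. They found these cubic graphs by computer for coranks up to $20$, and they ruled out large UMRGs in several of those coranks. To our knowledge, no such result was available for an unbounded set of coranks.

In the opposite direction, the Petersen graph is a UMRG of corank $6$~\cite{RRR}, and the following was expected.

\begin{conjecture}[Landgren and Steif~\cite{LS}]\label{conj:LS}
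There are infinitely many UMRGs of corank $6$.
\end{conjecture}

We prove three results.
\begin{enumerate}[label=(\Alph*)]
\item There are infinitely many coranks that have only finitely many UMRGs (Theorem~\ref{thm:A}).
\item For all sufficiently large $n$, the class $\mathcal C_{n,n+5}$ has a UMRG if and only if $n\not\equiv1,4\pmod{15}$ (Theorem~\ref{thm:B}). In particular, Conjecture~\ref{conj:LS} is true, and (A) cannot be extended to all coranks $c\geq5$.
\item For all sufficiently large $n\equiv2,5\pmod{21}$, the class $\mathcal C_{n,n+7}$ has no UMRG (Theorem~\ref{thm:C}).
\end{enumerate}
Consequently, Conjecture~\ref{conj:AS} has infinitely many counterexamples in each of the coranks $5$, $6$, $7$, and $8$. It is natural to ask whether every corank $c\geq5$ has infinitely many classes without a UMRG. We prove this for $5\le c\leq8$ and for the coranks in (A), but we have not settled it in general. We also do not decide the remaining residues in corank $8$, and we do not compute the thresholds in (B) and (C).

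The proof of (A) does not identify any optimal graph. We show that infinitely many UMRGs of corank $c$ force a divisibility condition on the number of smallest cyclic cuts of an optimal cubic graph. We then show that this condition fails just below the least corank at which a suitable cyclic connectivity is attained. The cubic graphs relevant to (B) and (C) are the Petersen and Heawood graphs. They are edge-transitive, so no obstruction of this kind applies to them. For (B) we compare all weighted cubic graphs of corank $6$ by means of log-concavity. The nonexistence proofs in (B) and (C) follow the plan of~\cite{RS}, which is to show that the optima near $\rho=0$ and near $\rho=1$ differ.

Sections~\ref{sec:def} and~\ref{sec:back} fix the terminology and state the results that we quote. Section~\ref{sec:pre} reduces the problem to cubic graphs. The divisibility condition is studied in Section~\ref{sec:div}, corank $6$ in Section~\ref{sec:six}, and corank $8$ in Section~\ref{sec:eight}. The main results are proved in Section~\ref{sec:main}.

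\section{Basic definitions}\label{sec:def}

Graphs are finite, and they are simple unless called multigraphs. A \emph{$k$-edge-cut} of $G$ is a set of $k$ edges whose removal disconnects $G$. Let $\mu_k(G)$ be the number of $k$-edge-cuts, let $\I_k(G)$ be the family of all other sets of $k$ edges, and let $N_k(G)=|\I_k(G)|$. If $G$ is connected and has $m$ edges and corank $c$, then $N_c(G)$ is its number of spanning trees and
\begin{equation}\label{eq:R}
R_G(\rho)=(1-\rho)^m\sum_{k=0}^cN_k(G)\Bigl(\frac{\rho}{1-\rho}\Bigr)^k .
\end{equation}

For a nonempty proper vertex subset $S$, the \emph{boundary} $\partial S$ is the set of edges with exactly one endpoint in $S$. Its \emph{sides} are $S$ and the complement of $S$. We write $\partial v=\partial\{v\}$ and call this a \emph{star}. For an edge $e=uv$ we write $\partial e=\partial\{u,v\}$. A \emph{cyclic $k$-cut} is a boundary of size $k$ with a cycle on each side. The least $k$ for which $G$ has one is the \emph{cyclic connectivity} $\zeta(G)$. The \emph{distance} between two edges is their distance in the line graph, and $a_i(X)$ is the number of unordered pairs at distance $i$ in an edge set $X$.

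For $x\in\mathbb R^E$ and $F\subseteq E$, put $x(F)=\sum_{e\in F}x_e$ and $x^F=\prod_{e\in F}x_e$. We abbreviate $x(\partial v)$ to $\bar x_v$. The $j$th elementary symmetric polynomial is $\sigma_j$, the all-ones vector is $\one$, and the indicator vector of $X$ is $\one_X$. An integer vector is \emph{fair} if any two of its entries differ by at most $1$. A set of edges is \emph{balanced} if the degrees that it induces on all the vertices form a fair vector.

For $c\geq3$, let $\D_c$ be the set of $3$-edge-connected cubic graphs of corank $c$. They have $2c-2$ vertices and $3c-3$ edges. For $D\in\D_c$ and $\ell\in\mathbb R^{E(D)}$, define
\[ N_k(D,\ell)=\sum_{F\in\I_k(D)}\ell^F . \]
If $\ell$ has positive integer entries, $D[\ell]$ is obtained by replacing each edge $e$ with a path, or \emph{chain}, of length $\ell_e$. Then $N_k(D[\ell])=N_k(D,\ell)$. The Petersen and Heawood graphs are denoted by $P\in\D_6$ and $H\in\D_8$.

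\section{Background}\label{sec:back}

This section collects the known results used later. The first follows from~\eqref{eq:R} by letting $\rho$ tend to $0$ and to $1$.

\begin{theorem}[Brown and Cox~\cite{BC}]\label{thm:BC}
A UMRG of corank $c$ maximizes $(N_0,N_1,\ldots,N_c)$ lexicographically in its class, and it maximizes $N_c$.
\end{theorem}

The next statement combines the elimination of bridges in~\cite{LS} with the theorem there on $3$-edge-connected cubic weak distillations.

\begin{theorem}[Landgren and Steif~\cite{LS}]\label{thm:LS}
Let $G$ be a connected multigraph with $m$ edges and corank $c\geq3$. There are $D\in\D_c$ and a nonnegative integer vector $\ell$ with sum $m$ such that $N_k(G)\leq N_k(D,\ell)$ for every $k$.
\end{theorem}

\begin{theorem}[Anari, Oveis Gharan, and Vinzant~\cite{AOV}; Br\"and\'en and Huh~\cite{BH}]\label{thm:BH}
Let $\B$ be the family of bases of a matroid of rank $k$, and let $f(\ell)=\sum_{B\in\B}\ell^B$. Then $\log f$ is concave on the positive orthant. If $\ell\geq0$ and $f(\one+y\ell)=\sum_j\binom kj\alpha_jy^j$, then $(\alpha_j)$ is log-concave and has no internal zeros. In particular, $\alpha_k/\alpha_0\leq(\alpha_j/\alpha_0)^{k/j}$ for $1\leq j\leq k$.
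\end{theorem}

This applies to $N_k(D,\ell)$ for $k\leq c$, because $\I_k(D)$ is the family of bases of a truncation of the cographic matroid.

\begin{theorem}[Burton and Pemantle~\cite{BP}]\label{thm:BP}
Orient a connected graph $G$ of corank $c$, and let $\Pi$ be the matrix of the orthogonal projection onto its space of flows. The number of members of $\I_c(G)$ containing a set $J$ is $N_c(G)$ times the principal minor of $\Pi$ indexed by $J$.
\end{theorem}

\begin{theorem}[Wormald~\cite{Wormald}]\label{thm:W}
There are cubic graphs of arbitrarily large cyclic connectivity.
\end{theorem}

\begin{theorem}[Alon, Hoory, and Linial~\cite{AHL}]\label{thm:AHL}
For fixed $d>2$, a graph on $n$ vertices with average degree at least $d$ has girth $O(\log n)$.
\end{theorem}

We also use the census of small cubic graphs~\cite{BCCS}. The connected triangle-free ones are $K_{3,3}$ on $6$ vertices, the cube and the Wagner graph on $8$ vertices, and six graphs on $10$ vertices. The graphs $P$ and $H$ are the unique smallest cubic graphs of girth $5$ and $6$.

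\section{Preliminaries}\label{sec:pre}

In this section we describe the cubic graphs that can underlie infinitely many UMRGs. The first lemma goes back to Bauer et al.~\cite{Bauer}.

\begin{lemma}\label{lem:fair}
Let $c\geq3$ and $m\geq3c-3$. If the class of corank $c$ with $m$ edges has a UMRG, then it has one of the form $D[\ell]$ with $D\in\D_c$ and $\ell$ fair.
\end{lemma}
\begin{proof}
Let $G$ be a UMRG, and take $D$ and $\ell$ from Theorem~\ref{thm:LS}. Let $\ell'$ be a fair vector with sum $m$. Then $N_1(D[\ell'])=m$, so Theorem~\ref{thm:BC} gives
\[ \sigma_2(\ell')=N_2(D[\ell'])\leq N_2(G)\leq N_2(D,\ell)=\sigma_2(\ell). \]
Only fair vectors maximize $\sigma_2$ among integer vectors with a given sum. Hence $\ell$ is fair and positive, and $D[\ell]$ is at least as reliable as $G$.
\end{proof}

Thus, if there are infinitely many UMRGs of corank $c$, then for some $D\in\D_c$ and $X\subseteq E(D)$ the graph $D[s\one+\one_X]$ is a UMRG for infinitely many $s$. Assertion (i) below is due to Brand et al.~\cite{BCHB}. For $k=c$, assertion (ii) is the kind of obstruction used in~\cite{Romero,BCHB}.

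\begin{lemma}\label{lem:limit}
Let $D\in\D_c$, and suppose that $D[s\one+\one_X]$ is a UMRG for infinitely many $s$. Then:
\begin{enumerate}
\item $D$ maximizes $(N_0,\ldots,N_c)$ lexicographically over $\D_c$;
\item for each $k$, all edges of $D$ lie in the same number of $k$-edge-cuts.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D'\in\D_c$, and let $w$ be a positive vector on $E(D')$ with sum $3c-3$. Choose integer vectors $\ell_s$ with sum $(3c-3)s+|X|$ such that $\ell_s/s\to w$. Compare $D[s\one+\one_X]$ with $D'[\ell_s]$ at $\rho/(1-\rho)=y/s$, and let $s\to\infty$. By~\eqref{eq:R},
\[ \sum_kN_k(D,\one)y^k\geq\sum_kN_k(D',w)y^k\qquad\text{for all }y>0. \]
Taking $w=\one$ and $y\to0$ gives (i). Taking $D'=D$ shows that the right-hand side is maximized at $w=\one$, so its partial derivatives there are all equal. Comparing coefficients of $y^k$ gives (ii).
\end{proof}

\begin{remark}\label{rem:forest}
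If $S$ induces a forest in a cubic multigraph, then $|\partial S|\geq|S|+2$. A graph $D\in\D_c$ with $c\geq5$ and girth $g$ has at least $2g$ vertices. So the boundary of a shortest cycle is a cyclic cut, and $\zeta(D)\leq g\leq c-1$.

Looking at the smaller side of a cyclic cut, one finds $\zeta(P)=5$ and $\zeta(H)=6$. The cyclic $5$-cuts of $P$ are its $6$ perfect matchings. The cyclic $6$-cuts of $H$ are the boundaries of its $28$ hexagons.
\end{remark}

\begin{remark}\label{rem:five}
Let $D\in\D_c$ with $c\geq6$ and $\zeta(D)\geq4$. The $5$-edge-cuts of $D$ form five disjoint families:
\begin{enumerate}[label=(\alph*)]
\item the $5$-sets containing a star;
\item the sets $\partial e\cup\{e'\}$ with $e'\notin\partial e\cup\{e\}$;
\item the boundaries of paths on three vertices;
\item the cyclic $4$-cuts with one further edge added;
\item the cyclic $5$-cuts.
\end{enumerate}
The list is complete by Remark~\ref{rem:forest}. If a $5$-set contains two boundaries, it also contains their symmetric difference, and the three sizes add up to at most $10$. Two of them are then stars, and the set is $\partial e\cup\{e\}$. So every other $5$-edge-cut contains exactly one boundary.
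\end{remark}

\section{A divisibility condition}\label{sec:div}

For $c\geq5$, let $z(c)$ be the largest cyclic connectivity in $\D_c$. Let $t(c)\geq1$ be the least number of cyclic $z(c)$-cuts in a graph attaining $z(c)$. In Subsection~\ref{sub:cond} we obtain a necessary condition on these two numbers, and in Subsection~\ref{sub:red} we bound $t(c)$.

\subsection{Counting small edge-cuts}\label{sub:cond}

The next lemma is a version, for a single edge, of the principle in~\cite{BCHB} that small edge-cuts are counted as in the infinite tree.

\begin{lemma}\label{lem:universal}
Let $D\in\D_c$ with $c\geq5$, let $1\leq k\leq\zeta(D)$, and let $e\in E(D)$. The number of $k$-edge-cuts containing $e$, minus the number of cyclic $k$-cuts containing $e$, depends only on $c$ and $k$.
\end{lemma}
\begin{proof}
Let $F$ be a set of $k$ edges. Since $k<c$, the graph $D-F$ has a cycle. If it is disconnected and has no tree component, then $F$ is a cyclic $k$-cut. Conversely, a cyclic $k$-cut leaves no tree component, since moving one to the other side would give a smaller cyclic cut. So we must count the sets $F\ni e$ for which $D-F$ has a tree component.

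Use inclusion--exclusion over the nonempty subforests $T$ of $D$ that are unions of components of $D-F$. Let $S=V(T)$. There is a cycle outside $S$. If $D[S]$ also had a cycle, then $F$ would contain the cyclic cut $\partial S$ and one more edge, which is impossible. Hence only sets $S$ that induce a forest and satisfy $|S|\leq k-2$ contribute.

For such a $T$, the set $F$ must avoid $E(T)$ and contain all other edges meeting $S$. The number of choices of $F\ni e$ is determined by $c$, $k$, the isomorphism type of the pair $(D[S],T)$, and which vertices of $S$ are endpoints of $e$.

It remains to count the induced embeddings of a given forest on at most $k-2$ vertices. We need this count with no constraint, with a given vertex sent to a given endpoint of $e$, and with a given edge sent to $e$. The corresponding numbers of homomorphisms from a forest to $D$ depend only on $c$, because $D$ is cubic. We pass to injective homomorphisms by M\"obius inversion over identifications of vertices, and then to induced embeddings by inclusion--exclusion over added edges. Every graph that occurs has fewer vertices than the girth of $D$, so it has no embedding unless it is a forest. By induction, all the counts depend only on $c$.
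\end{proof}

\begin{proposition}\label{prop:div}
Let $c\geq5$. The graph $D$ of Lemma~\ref{lem:limit} has $\zeta(D)=z(c)$. Moreover, if there are infinitely many UMRGs of corank $c$, then $3c-3$ divides $z(c)\,t(c)$.
\end{proposition}
\begin{proof}
Sum Lemma~\ref{lem:universal} over all edges. For $k\leq\zeta(D)$, it shows that $\mu_k(D)$ is a function of $c$ and $k$ plus the number of cyclic $k$-cuts. By Lemma~\ref{lem:limit}(i), $D$ has cyclic connectivity $z(c)$ and exactly $t(c)$ cyclic $z(c)$-cuts. By Lemmas~\ref{lem:limit}(ii) and~\ref{lem:universal}, each of its $3c-3$ edges lies in the same number of these cuts.
\end{proof}

\subsection{Deleting an edge or a vertex}\label{sub:red}

If $Z$ is an edge or a vertex of a cubic graph $D$, let $D_Z$ arise from $D-Z$ by suppressing the vertices of degree $2$.

\begin{lemma}\label{lem:red}
Let $D\in\D_c$ with $k=\zeta(D)\geq5$. Then $D_Z$ belongs to $\D_{c-1}$ if $Z$ is an edge and to $\D_{c-2}$ if $Z$ is a vertex, and it has no cyclic cut of size less than $k-1$. Its cyclic $(k-1)$-cuts map injectively to cyclic $k$-cuts of $D$ that have a cycle of $D-Z$ on each side and contain $Z$, or an edge incident to $Z$, respectively.
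\end{lemma}
\begin{proof}
Take a cyclic $j$-cut of the cubic multigraph $D_Z$. Put each suppressed vertex on the side of an endpoint of the edge on which it lies. This gives a cyclic $j$-cut of $D-Z$. If $Z$ is a vertex, put it on the side containing at least two of its neighbors.

In both cases we obtain a cyclic cut of $D$ of size at most $j+1$. Hence $j\geq k-1$, and equality forces the cut to contain $Z$ or an edge incident to $Z$. The original cut is recovered by restricting the sides. Finally, a boundary of size at most $2$ would be cyclic by Remark~\ref{rem:forest}. So $D_Z$ is $3$-edge-connected, and therefore simple.
\end{proof}

We obtain a short proof of the following. The case $c=5$ is Romero's theorem~\cite{Romero}, and $c=7$ lies in the range examined in~\cite{BCHB}, so we claim no novelty for either.

\begin{corollary}\label{cor:57}
There are only finitely many UMRGs of corank $5$ or $7$.
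\end{corollary}
\begin{proof}
The bound by the girth gives $z(5)\leq4$ and $z(7)\leq5$. An edge of $P$ lies in $2$ cyclic $5$-cuts, and an edge of $H$ lies in $8$ cyclic $6$-cuts. By Lemma~\ref{lem:red}, $z(5)=4$, $t(5)\leq2$, $z(7)=5$, and $t(7)\leq8$. Thus $12\nmid4t(5)$ and $18\nmid5t(7)$.
\end{proof}

In general we need a vertex near which all the smallest cyclic cuts come from cycles. The next proof uses the method of atoms, as in Nedela and \v Skoviera~\cite{NS}.

\begin{lemma}\label{lem:atom}
Let $k$ be sufficiently large, and let $D\in\D_c$ have $\zeta(D)=k$. Then $D$ has a vertex $v$ such that every cyclic $k$-cut containing an edge incident to $v$ has a side that induces a cycle of length $k$.
\end{lemma}
\begin{proof}
The girth is at least $k$. A side $A$ of a cyclic $k$-cut spans $|A|+(|A|-k)/2$ edges. Hence either it induces a $k$-cycle or $|A|>k$. Call the cut \emph{large} if both sides have more than $k$ vertices. If there is no large cut, any vertex will do. Otherwise, let $A$ be a side of least cardinality among all sides of large cuts.

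The graph $D[A]$ has more edges than vertices, so it contains two disjoint cycles or a subdivision of a triple edge. This gives $|A|\geq3k/2-1$. The average degree of $D[A]$ is therefore $3-k/|A|\geq9/4$. By Theorem~\ref{thm:AHL}, $|A|>2k$ when $k$ is large. So some $v\in A$ has all its neighbors in $A$.

Suppose that a large cut $\partial B$ contains an edge incident to $v$. Then $A$ meets both of its sides, and we may assume $|A\cap B|\geq|A|/2>k$. Writing $V=V(D)$, the choice of $A$ gives
\[ |V\setminus(A\cup B)|=|V\setminus B|-|A\setminus B|\geq|A|-|A\setminus B|>k. \]
So both sides of $\partial(A\cap B)$ and both sides of $\partial(A\cup B)$ have more than $k$ vertices. By Remark~\ref{rem:forest}, either of these boundaries is cyclic if its size is at most $k$. Hence each has size at least $k$.

By submodularity, the two sizes add up to at most $|\partial A|+|\partial B|=2k$. Thus $\partial(A\cap B)$ is a large cut. Since $A\cap B$ is a proper subset of $A$, this contradicts the choice of $A$.
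\end{proof}

\begin{proposition}\label{prop:few}
Let $k=2h$ be a sufficiently large even integer, and let $c$ be the least integer with $z(c)\geq k$. For each $c'\in\{c-1,c-2\}$, we have $z(c')=k-1$ and $t(c')<3c'-3$.
\end{proposition}
\begin{proof}
The integer $c$ exists by Theorem~\ref{thm:W}. Take $D\in\D_c$ with $\zeta(D)\geq k$. Lemma~\ref{lem:red} and the minimality of $c$ give $\zeta(D)=k$ and $z(c-1)=z(c-2)=k-1$. Since the girth is at least $2h$, the Moore bound gives $2c-2\geq2^{h+1}-2$, that is, $c\geq2^h$.

Two given edges $ua$ and $ub$ lie together in at most $2^{h-1}$ cycles of length $2h$. Indeed, there are at most $2^{h-1}$ choices for the half of the cycle that starts with $ua$. The other half is then determined, since two choices would create a shorter cycle.

Let $v$ be as in Lemma~\ref{lem:atom}, and let $Z$ be either $v$ or an edge incident to $v$. By Lemma~\ref{lem:red}, the cyclic $(k-1)$-cuts of $D_Z$ map injectively to $k$-cycles of $D-Z$ through a vertex of degree $2$ of $D-Z$. There are at most three such vertices. Therefore
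\[ t(c')\leq3\cdot2^{h-1}<3\cdot2^h-9\leq3c'-3.\qedhere \]
\end{proof}

\section{Subdivisions of the Petersen graph}\label{sec:six}

This section treats corank $6$. Subsection~\ref{sub:tools} develops upper bounds for weighted cubic graphs. Subsection~\ref{sub:comp} uses them to show that $P$ beats every other member of $\D_6$, whatever the weights. The best chain lengths for $P$ are found in Subsection~\ref{sub:place}.

\subsection{Upper bounds}\label{sub:tools}

\begin{lemma}\label{lem:bound}
Let $f$ and $\B$ be as in Theorem~\ref{thm:BH}, with $k\geq2$ and a ground set $E$ of size $q$. Let $b=|\B|$, let $g_e$ be the number of bases containing $e$, and let $Q(x)=\sum_{B\in\B}\sigma_2(x|_B)$.
\begin{enumerate}
\item If $x(E)=0$ and $\one+x\geq0$, then
\begin{gather*}
f(\one+x)\leq b\Bigl(1+\frac2{kb}\sum_eg_ex_e+\frac{2Q(x)}{k(k-1)b}\Bigr)^{k/2},\\
2Q(x)=\binom{q-2}{k-1}\|x\|^2-\sum_eg_ex_e^2-\sum_{|F|=k,\;F\notin\B}x(F)^2 .
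\end{gather*}
\item If $g_e$ is constant, then $f(\ell)\leq b$ for all $\ell\geq0$ with sum $q$.
\item Suppose that $g_e$ is constant and that $Q$ is negative definite on the hyperplane $x(E)=0$. Fix $r$. For large $s$, every maximizer of $f$ among the nonnegative integer vectors with sum $qs+r$ equals $s\one+x$, where $x$ is bounded and maximizes $Q$ among the integer vectors with sum $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Theorem~\ref{thm:BH} we have $\binom kj\alpha_j=\sum_B\sigma_j(\ell|_B)$. The cases $j=2$ and $j=1$ give the inequalities in (i) and (ii). The identity in (i) follows from $2\sigma_2(x|_B)=x(B)^2-\sum_{e\in B}x_e^2$ and $\sum_{|F|=k}x(F)^2=\binom{q-2}{k-1}\|x\|^2$.

For (iii), let $\lambda=s+r/q$. By (i), there is $\kappa>0$ such that $f(\ell)\leq b\lambda^k(1-\kappa\|\ell-\lambda\one\|^2/\lambda^2)$. A fair vector gives the value $b\lambda^k(1-O(\lambda^{-2}))$. Hence $x=\ell-s\one$ is bounded at a maximizer, and
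\begin{equation}\label{eq:expand}
f(s\one+x)=bs^k+\frac{kbr}{q}s^{k-1}+Q(x)s^{k-2}+O(s^{k-3}).\qedhere
\end{equation}
\end{proof}

For $D\in\D_c$ with $c\geq4$, let $M_3(D,\ell)$ be the sum of $\ell^F$ over the $3$-sets $F$ that are not stars. If $D$ is triangle-free and $c\geq5$, let $M_4(D,\ell)$ be the sum of $\ell^F$ over the $4$-sets that contain no star and are not of the form $\partial e$. Clearly $N_k(D,\ell)\leq M_k(D,\ell)$ for $\ell\geq0$.

\begin{lemma}\label{lem:M}
Each of $M_3$ and $M_4$ is the basis polynomial of a matroid in which all elements lie in the same number of bases. The number of bases is $78$, $212$, $445$ for $M_3$ and $c=4,5,6$. It is $411$, $1230$ for $M_4$ and $c=5,6$.
\end{lemma}
\begin{proof}
For $M_k$, take as circuits the stars, the sets $\partial e$ if $k=4$, and the $(k+1)$-sets containing none of these. We check circuit elimination. Eliminating the common edge $e$ of two stars leaves $\partial e$. If $v$ is an endpoint of $e$, eliminating a common edge of $\partial v$ and $\partial e$ leaves the star at the other endpoint. In a triangle-free graph, any other star shares at most one edge with $\partial e$, and two distinct sets $\partial e$, $\partial e'$ share at most two edges. So at least $k+1$ elements remain in all other cases.

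With $q=3c-3$, the numbers of bases are $\binom q3-(2c-2)$ and $\binom q4-(2c-2)(q-3)-q$. Each edge lies in two stars and in four sets $\partial e$, so the number of bases containing it is constant.
\end{proof}

Let $\nu_{c,k}$ be the maximum of $N_k(D,\ell)$ over all $D\in\D_c$ and $\ell\geq0$ with sum $3c-3$. The next lemma is a form of the classical $\Delta$--$Y$ transformation.

\begin{lemma}\label{lem:tri}
Let $D\in\D_c$ with $c\geq4$, and let $\ell\geq0$ have sum $q=3c-3$. If $D$ has a triangle of total weight $y$, then
\[ N_k(D,\ell)\leq\nu_{c-1,k}\Bigl(\frac{q-y}{q-3}\Bigr)^k+y\,\nu_{c-1,k-1}\Bigl(\frac{q-2y/3}{q-3}\Bigr)^{k-1}. \]
\end{lemma}
\begin{proof}
By continuity we may assume $y>0$. Contract the triangle to obtain $D'\in\D_{c-1}$ with weights $\ell'$. Let $e_1,e_2,e_3$ be the edges leaving the triangle. Let $y_i$ be the weight of the triangle edge not incident to $e_i$, and let $w_1=y_2y_3$, $w_2=y_1y_3$, $w_3=y_1y_2$.

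Write $f=N_{k-1}(D',\cdot)$, and denote its partial derivatives at $\ell'$ with respect to the weights of the $e_i$ by subscripts. As $\{e_1,e_2,e_3\}$ is a star of $D'$, we have $f_{12}=f_{13}=f_{23}$ and $f_{123}=0$. Sorting the members of $\I_k(D)$ by their number of triangle edges gives
\[ N_k(D,\ell)=N_k(D',\ell')+yf(\ell')+\sum_iw_if_i+y_1y_2y_3f_{12}. \]
Since $\sigma_2(w)=y\,y_1y_2y_3$, the last three terms add up to $yf(\ell'')$, where $\ell''$ arises from $\ell'$ by adding $w_i/y$ to the weight of $e_i$. The sum of $\ell'$ is $q-y$, and that of $\ell''$ is at most $q-y+y/3$. The bound follows by homogeneity.
\end{proof}

\subsection{Comparison with the other cubic graphs}\label{sub:comp}

By Remarks~\ref{rem:forest} and~\ref{rem:five}, $N_4(P)=1230$ and $N_5(P)=2172$. It is well known that $N_6(P)=2000$. Throughout this subsection, weights on a member of $\D_c$ are nonnegative and have sum $3c-3$. By the concavity in Theorem~\ref{thm:BH}, the maximum of $N_k(D,\ell)$ is attained at weights invariant under the automorphisms of $D$.

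\begin{lemma}\label{lem:withtri}
If $D\in\D_6$ has a triangle, then $N_4(D,\ell)<1221$, $N_5(D,\ell)<2105$, and $N_6(D,\ell)<1813$.
\end{lemma}
\begin{proof}
We first bound $\nu_{c,k}$ for $c\leq5$. Lemmas~\ref{lem:bound}(ii) and~\ref{lem:M} give $\nu_{4,3}\leq78$ and $\nu_{5,3}\leq212$. They also give $N_4\leq411$ for the triangle-free members of $\D_5$. For the edge-transitive graphs $K_4$, $K_{3,3}$, and the cube, the maximum of $N_c$ is the number of spanning trees, namely $16$, $81$, and $384$.

Give the Wagner graph weight $a$ on its outer $8$-cycle and $b=3-2a$ on its four chords. The matrix-tree theorem yields
\[ N_5=8a(2a^2+4ab+b^2)^2=8a(9-2a^2)^2<394. \]

For graphs with a triangle, we maximize the bound of Lemma~\ref{lem:tri} over $0\leq y\leq q$. Each column below uses the triangle-free bounds just found and the columns to its left.
\[
\begin{array}{l|cccccc}
(c,k)&(4,4)&(5,4)&(5,5)&(6,4)&(6,5)&(6,6)\\\hline
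\nu_{c-1,k}\leq&0&81&0&411&394&0\\
\nu_{c-1,k-1}\leq&16&78&81&212&411&394\\
\text{best $y$, approximately}&3.38&3.31&3.60&3.24&3.46&3.75\\
\text{maximum}<&77&404&378&1221&2105&1813
\end{array}
\]
The last three columns prove the lemma.
\end{proof}

The five triangle-free graphs on $10$ vertices other than $P$ are as follows. The graph $D_0$ consists of two copies of $K_{2,3}$ whose vertices of degree $2$ are joined by a matching. Each of the others consists of a $4$-cycle matched to the four internal vertices of three internally disjoint $u$--$v$ paths.
\begin{itemize}
\item For $D_1$, $D_2$, and $D_3$, the paths are $uv$, $ux_1x_2v$, and $uy_1y_2v$. The $4$-cycle is attached in the cyclic orders $x_1x_2y_2y_1$, $x_1x_2y_1y_2$, and $x_1y_1x_2y_2$, respectively.
\item For $D_4$, the paths are $uxv$, $uyv$, and $uz_1z_2v$, and the cyclic order is $xz_1yz_2$.
\end{itemize}
The graphs $D_1,\ldots,D_4$ have cyclic connectivity $4$.

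\begin{lemma}\label{lem:N5}
For $1\leq i\leq4$, we have $N_5(D_i,\ell)<2165$.
\end{lemma}
\begin{proof}
Families (a)--(c) of Remark~\ref{rem:five} have $645+150+30=825$ members, and each edge lies in $215+50+10=275$ of them. Let $t_j$ be the number of cyclic $j$-cuts, and let $t_j(e)$ be the number containing $e$. For $\B=\I_5(D_i)$ we obtain
\[ b=2178-11t_4-t_5,\qquad g_e=726-t_4-10t_4(e)-t_5(e). \]
The cyclic $4$-cuts are the boundaries of the $4$-cycles. Each side of a cyclic $5$-cut is a $5$-cycle or a $4$-cycle with a pendant vertex. Listing these cuts gives the next table, where exponents denote multiplicities and $S=\sum_e(g_e-b/3)^2$.
\[
\begin{array}{c|ccclc}
&t_4&t_5&b&\text{values of }g_e&S\\\hline
D_1&5&11&2112&697^{10},\ 718^5&1470\\
D_2&5&10&2113&697^{10},\ 719^5&4840/3\\
D_3&3&9&2136&699^4,\ 710^4,\ 720^4,\ 721^2,\ 722&1210\\
D_4&2&8&2148&700^2,\ 711^4,\ 720,\ 722^8&916
\end{array}
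\]

Write $\ell=\one+x$. Since $x$ has sum zero, the sums of $x(F)^2$ over families (a) and (b) are, respectively,
\[ 45\sum_v\bar x_v^2+80\|x\|^2-\sum_e(x(\partial e)+x_e)^2\quad\text{and}\quad\sum_e\bigl(8x(\partial e)^2-2x_e\,x(\partial e)\bigr)+10\|x\|^2 . \]
Using $x(\partial e)=\bar x_u+\bar x_v-2x_e$ for $e=uv$, their total is
\[ 125\|x\|^2+13\sum_v\bar x_v^2+7\sum_{uv\in E}(\bar x_u+\bar x_v)^2\geq125\|x\|^2 . \]
As $\binom{13}4=715$, Lemma~\ref{lem:bound}(i) gives $2Q(x)\leq-\kappa\|x\|^2$ with $\kappa=\min_eg_e-590$. Also $\sum_eg_ex_e\leq\sqrt S\,\|x\|$. Maximizing over $\|x\|$ in the same lemma, we get
\[ N_5(D_i,\ell)\leq b\Bigl(1+\frac{4S}{5b\kappa}\Bigr)^{5/2}. \]
For the four rows, this is less than $2140$, $2144$, $2159$, and $2165$.
\end{proof}

\begin{lemma}\label{lem:N6}
For $1\leq i\leq4$, we have $N_6(D_i,\ell)<1954$.
\end{lemma}
\begin{proof}
We construct a flow $\varphi$ on $D_i$ whose values are unit vectors in $\mathbb R^6=\mathbb R^3\oplus\mathbb R\oplus\mathbb R^2$. Let $p_1,\ldots,p_4\in\mathbb R^3$ be unit vectors with pairwise inner products $-1/3$. They have sum zero, and any three have Gram determinant $16/27$. Send them along the matching edges, away from the $4$-cycle. They enter $x_1,x_2,y_1,y_2$, or $x,y,z_1,z_2$ in the case of $D_4$, in this order.

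The four partial sums of the $p_j$, taken in any order, are at squared distance $5/12$ from their centroid. So flow conservation on the $4$-cycle can be met with $\mathbb R^3$-components of squared norm $5/12$. Add a circulation of squared norm $7/12$ in the summand $\mathbb R$.

Orient the three paths from $u$ to $v$. The $\mathbb R^3$-components along a path are determined by the one on its first edge, and the three first values must have sum zero.
\begin{itemize}
\item For $D_1,D_2,D_3$, take $-(5p_1+3p_2)/8$ and $-(5p_3+3p_4)/8$ on the long paths and $(p_1+p_3)/4$ on $uv$. The squared norms are constant along each path and equal $3/8$, $3/8$, and $1/12$.
\item For $D_4$, take $-p_1/2+(p_3-p_4)/16$, $-p_2/2+(p_3-p_4)/16$, and $-(5p_3+3p_4)/8$. The squared norms are constant along each path and equal $25/96$, $25/96$, and $3/8$.
\end{itemize}
Add along the three paths vectors $h_1,h_2,h_3\in\mathbb R^2$ with sum zero that complete the norms to $1$. The Gram determinant of $h_1,h_2$ is $209/576$ in the first case and $210/576$ in the second.

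Choose a spanning tree that omits three matching edges, one edge of the $4$-cycle, and one edge from each of the first two paths. Let $\Gamma$ be the Gram matrix of the values of $\varphi$ on these six edges. Then
\[ \det\Gamma\geq\frac{16}{27}\cdot\frac7{12}\cdot\frac{209}{576}>\frac18. \]
Let $\chi_1,\ldots,\chi_6$ be the signed fundamental cycles of these edges, and let $\Lambda_{jj'}=\sum_e\ell_e\chi_j(e)\chi_{j'}(e)$. The Cauchy--Binet formula gives $\det\Lambda=N_6(D_i,\ell)$. Moreover, $\operatorname{tr}(\Lambda\Gamma)=\sum_e\ell_e\|\varphi(e)\|^2=15$. The eigenvalues of $\Lambda\Gamma$ are nonnegative, so the inequality of arithmetic and geometric means gives $N_6(D_i,\ell)<8(15/6)^6<1954$.
\end{proof}

\begin{proposition}\label{prop:dom}
There is $\varepsilon>0$ such that $N_k(D,\ell)\leq(1-\varepsilon)N_k(P)$ for all $D\in\D_6\setminus\{P\}$, all $k\in\{4,5,6\}$, and all $\ell\geq0$ with sum $15$.
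\end{proposition}
\begin{proof}
By compactness, it suffices to prove $N_k(D,\ell)<N_k(P)$. By Lemma~\ref{lem:withtri}, we may assume that $D$ is one of $D_0,\ldots,D_4$.

Let $k=4$. For $M_4$ we have $g_e=328>\binom{13}3$. So Lemma~\ref{lem:bound}(i) gives $M_4(D,\ell)<1230$ unless $\ell=\one$. If $\ell=\one$, then $N_4(D)<M_4(D,\one)=1230$, because the boundary of a $4$-cycle is counted by $M_4$ only.

Let $k\in\{5,6\}$. Lemmas~\ref{lem:N5} and~\ref{lem:N6} cover all graphs except $D_0$. Give $D_0$ weight $b$ on its three matching edges and $a$ elsewhere, so that $4a+b=5$. Consider the edge sets of one $K_{2,3}$ whose removal leaves a vertex of degree $2$ in every component. Their total weight is $A_0=1+6a+12a^2$ if these three vertices stay connected, $A_1=a^2+6a^3$ if a given one is separated from the other two, which stay connected, and $A_2=9a^4$ if all three are separated. Hence
\[ \sum_kN_k(D_0,\ell)=A_0^2(1+3b+3b^2)+6A_0A_1(1+2b)+2A_0A_2+6A_1^2 . \]
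The terms of degrees $5$ and $6$ are $36a^3(17a^2+28ab+12b^2)$ and $432a^4(a+b)^2$. On the segment $4a+b=5$ they are less than $2085$ and $1830$, respectively.
\end{proof}

\subsection{Placement of the long chains}\label{sub:place}

Label the vertices of $P$ by the $2$-subsets of $\{1,\ldots,5\}$, with disjoint subsets adjacent. The \emph{color} of an edge is the element missing from both endpoints. Each color class has three edges, and two edges are at distance $3$ exactly when they have the same color. Each edge is adjacent to exactly one edge of each other color. Define the following sets.
\begin{itemize}
\item For $r\leq3$, $X_r$ consists of $r$ edges of one color.
\item $X_4=\{12|34,\ 13|24,\ 14|25,\ 15|23\}$.
\item $X_5$ is a perfect matching.
\item $X_7$ is the union of $X_4$ and the class of color $1$.
\item $X_{15-r}=E(P)\setminus X_r$ for $r\in\{1,2,3,4,5,7\}$.
\end{itemize}
All these sets are balanced. Let $\psi(X)=3a_1(X)-a_3(X)$.

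\begin{lemma}\label{lem:psi}
Let $0\leq r\leq14$. If $r\notin\{6,9\}$, then $X_r$ is, up to automorphism, the only set of $r$ edges that minimizes $\psi$. If $r\in\{6,9\}$, then no balanced set of $r$ edges minimizes $\psi$.
\end{lemma}
\begin{proof}
Complementation preserves balance and changes $\psi$ by an amount that depends only on $r$. So we may assume $r\leq7$. The \emph{type} of $X$ is the list of the sizes of its intersections with the color classes, and it determines $a_3(X)$. Two parts of sizes $i$ and $j$ contribute at least $i+j-3$ to $a_1(X)$. The cases $r\leq3$ are immediate.

Let $r=4$. Types $(3,1)$, $(2,2)$, and $(1,1,1,1)$ have $\psi\geq0$. Type $(2,1,1)$ has $\psi\geq-1$, with equality exactly for matchings. A matching of this type may be assumed to contain $12|34$ and $13|24$. Its other edges then join $14$ to $25$ or $35$, and $23$ to $15$ or $45$. The transpositions $(2\,3)$ and $(1\,4)$ show that the four choices are equivalent.

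Let $r=5$. The perfect matchings are all equivalent and have $\psi=0$. Any other set has $a_1\geq1$ and $a_3\leq2$, or it contains a full class and has $a_1\geq2$ and $a_3\leq4$. In both cases $\psi>0$.

Let $r=6$. A balanced set has $a_1=2$. It contains no full class and is not of type $(2,2,2)$, so $a_3\leq2$ and $\psi\geq4$. The union of two classes has $\psi=3$.

Let $r=7$. Every set has $a_1\geq4$, so $\psi\leq8$ requires $a_3\geq4$. Types $(3,3,1)$ and $(3,2,2)$ have $a_1\geq5$ and $\psi\geq9$. This leaves type $(3,2,1,1)$. There $\psi\geq8$, with equality exactly when the four edges outside the full class form a matching. We may take this matching to be $X_4$, and then the full class has color $1$ or $2$. The permutation $(1\,2)(3\,4)$ preserves $X_4$ and exchanges these two colors.
\end{proof}

\begin{proposition}\label{prop:place}
Let $0\leq r\leq14$, let $s$ be sufficiently large, and let $3\leq k\leq6$. If $r\notin\{6,9\}$, then $s\one+\one_{X_r}$ maximizes $N_k(P,\ell)$ among the nonnegative integer vectors $\ell$ with sum $15s+r$. If $r\in\{6,9\}$, then no fair vector with this sum maximizes both $N_3(P,\ell)$ among fair vectors and $N_6(P,\ell)$.
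\end{proposition}
\begin{proof}
Let $n_i$ be the number of members of $\I_k(P)$ containing a given pair of edges at distance $i$. For $k\leq5$, the values below come from the lists of edge-cuts of $P$ (see Remark~\ref{rem:five}). For $k=6$ they come from Theorem~\ref{thm:BP}, where the entries of $\Pi$ have absolute values $2/5$, $1/5$, $1/10$, $0$ at distances $0$, $1$, $2$, $3$.
\[
\begin{array}{c|ccc|ccc}
k&n_1&n_2&n_3&A_k&B_k&C_k\\\hline
3&12&13&13&11/2&1/2&0\\
4&63&73&74&27&7/2&1\\
5&178&217&224&73&9&7\\
6&240&300&320&100&0&20
\end{array}
\]
Put $U(x)=\|\bar x\|^2+\sum_{uv\in E(P)}\bar x_u\bar x_v$. The sum of $x_ex_{e'}$ over the pairs at distance $1$ is $\frac12\|\bar x\|^2-\|x\|^2$. Over the pairs at distance $2$ it is $U(x)-2\|\bar x\|^2+\|x\|^2$. Thus, if $x$ has sum $r$, the form $Q$ of Lemma~\ref{lem:bound} is
\begin{equation}\label{eq:Q}
Q(x)=\tfrac12n_3r^2-A_k\|x\|^2-B_k\|\bar x\|^2-C_kU(x).
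\end{equation}
The least adjacency eigenvalue of $P$ is $-2$, and $\bar x$ has sum $2r$. Hence $U(x)\geq r^2$. In particular, Lemma~\ref{lem:bound}(iii) applies.

For a set $X$ of $r$ edges, $U(\one_X)=\psi(X)+\binom r2+3r$. For $r=0,1,2,3,4,5,7$, this gives $U(\one_{X_r})-r^2=0,2,2,0,1,0,1$, and the same values occur for the complements.

Let $r\notin\{6,9\}$. Since $X_r$ is balanced, $\one_{X_r}$ minimizes $\|\bar x\|^2$ among the integer vectors with sum $r$. Such a vector with an entry outside $\{0,1\}$ has $\|x\|^2\geq r+2$. As $A_k>C_k$, it does not maximize $Q$.

If $k\geq4$, Lemma~\ref{lem:psi} now shows that $\one_{X_r}$ is the only maximizer of $Q$ up to automorphism. If $k=3$, the maximizers are the indicator vectors of the balanced sets. These all give the same value of
\begin{equation}\label{eq:N3}
N_3(P,\ell)=\sigma_3(\ell)-\sum_v\ell^{\partial v}.
\end{equation}
The first assertion follows from Lemma~\ref{lem:bound}(iii).

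Let $r\in\{6,9\}$. Balanced sets of size $r$ exist: add an edge to a perfect matching, and take the complement if $r=9$. By~\eqref{eq:expand} and~\eqref{eq:Q}, a fair vector $s\one+\one_X$ can maximize $N_3$ among fair vectors only if $X$ is balanced. It can maximize $N_6$ only if $X$ minimizes $\psi$. Lemma~\ref{lem:psi} says that these conditions are incompatible.
\end{proof}

\section{Subdivisions of the Heawood graph}\label{sec:eight}

In corank $8$ the conflict between the two ends of $[0,1]$ appears one order later in the expansion in $s$. We regard $H$ as the incidence graph of the Fano plane. Its automorphism group is transitive on the pairs of edges at each of the distances $1$, $2$, and $3$.

\begin{proposition}\label{prop:heawood}
Let $s$ be sufficiently large, and let $X$ be a set of $9$ edges of $H$. Then neither $H[s\one+\one_X]$ nor $H[s\one-\one_X]$ is a UMRG.
\end{proposition}
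\begin{proof}
Fix $\eta\in\{1,-1\}$, and write $N_k(X)=N_k(H,s\one+\eta\one_X)$. The coefficient of $s^{k-j}$ in $N_k(X)$ is $\eta^j$ times the number of pairs $(J,F)$ with $J\subseteq X\cap F$, $|J|=j$, and $F\in\I_k(H)$. For $j\leq2$, it depends only on $a_1(X)$ and $a_2(X)$. Suppose that $X$ gives a UMRG. We apply Theorem~\ref{thm:BC} in three steps.

\emph{Step 1: the coefficients $N_3$ and $N_4$.} Formula~\eqref{eq:N3} also holds for $H$. It shows that $N_3$ is largest exactly for the balanced sets. In such a set, two points and two lines have degree $2$, and all other vertices have degree $1$. Next, with $\ell=s\one+\eta\one_X$ and $m=\ell(E)$,
\[ N_4(X)=\sigma_4(\ell)-\sum_v\ell^{\partial v}(m-\bar\ell_v)-\sum_e\ell^{\partial e}. \]
Among balanced sets only the last sum varies, and its coefficient of $s^2$ is $a_1(X)+a_2(X)$. Here $a_1(X)=4$, and $a_2(X)$ equals $20$ minus $4$ plus the number of edges of $H$ joining two vertices of degree $2$. So these four vertices must be pairwise nonadjacent, provided that this is possible.

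Two points of the Fano plane are missed by exactly two lines. Hence we can label $H$ as follows. The four vertices are $u_0,\ldots,u_3$. There is an $8$-cycle $w_0w_1\cdots w_7$, and $u_i$ is adjacent to $w_i$ and $w_{i+4}$. The two remaining vertices $a$ and $b$ are adjacent, $a$ is adjacent to $u_0,u_2$, and $b$ is adjacent to $u_1,u_3$.

If $ab\in X$, then $X$ is
\[ Y=\{ab\}\cup\{u_iw_i,\ u_iw_{i+4}:0\leq i\leq3\}. \]
Otherwise $X$ contains exactly one edge of the $8$-cycle and is determined by it. After a rotation of the labels, $X$ is then
\[ Y'=\bigl(Y\setminus\{ab,\ u_0w_0,\ u_1w_1\}\bigr)\cup\{au_0,\ bu_1,\ w_0w_1\}. \]

Both sets have $a_1=4$ and $a_2=16$. Classify the edges of $H$ by membership in the set and by the degrees of their endpoints. The two sets have the same number of edges of each kind. Hence they give equal values of $N_3$ and of $N_4$, and equal total weights to families (a) and (b) of Remark~\ref{rem:five}.

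\emph{Step 2: the coefficient $N_5$.} Only family (c) remains, so we compare the sums $\sum_T\binom{|X\cap\partial T|}3$ over the paths $T$ on three vertices. Group the paths by their middle vertex. For $Y$, the vertices $a$ and $b$ contribute $10$ each and every $w_i$ contributes $1$. For $Y'$, the vertices $a$ and $b$ contribute $5$ each, $w_0$ and $w_1$ contribute $4$ each, and every other $w_i$ contributes $1$. The vertices $u_i$ contribute nothing. The totals are $28$ and $24$, so
\begin{equation}\label{eq:d5}
N_5(Y)-N_5(Y')=-4\eta s^2+O(s).
\end{equation}

\emph{Step 3: the coefficient $N_8$.} Orient the edges from points to lines, and let $d$ denote the distance between edges. For a fixed $e$, the function $e'\mapsto(-1/2)^{d(e,e')}$ sums to zero on every star, so it is a flow. The sums of any flow $\varphi$ over the edges at distances $1$, $2$, $3$ from $e$ are $-2\varphi(e)$, $2\varphi(e)$, $-\varphi(e)$. Therefore
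\[ \Pi(e,e')=\tfrac8{21}\bigl(-\tfrac12\bigr)^{d(e,e')}. \]
Let $\theta(e,e')$ be $-1$, $1$, $0$ at distances $1$, $2$, $3$, so that $\Pi(e,e')=(3\theta(e,e')-1)/21$ for $e\neq e'$. Expand the $3\times3$ minors in Theorem~\ref{thm:BP}. Apart from terms depending only on $a_1$ and $a_2$, the coefficient of $s^5$ in $N_8(X)$ is $2\eta\,21^{-3}N_8(H)\,\Theta(X)$. Here $\Theta(X)$ is the sum, over the triples in $X$, of the product of $3\theta-1$ over the three pairs.

For both sets, $\theta$ has sum $16-4=12$ over all pairs. The products of two values of $\theta$ within a triple add up to $28$ for $Y$ and $19$ for $Y'$. The products of all three values add up to $4$ for $Y$ and $0$ for $Y'$. Hence
\[ \Theta(Y)=-84+252-9\cdot28+27\cdot4=24,\qquad\Theta(Y')=-84+252-9\cdot19=-3. \]
Since $N_8(H)=50421$, we obtain
\begin{equation}\label{eq:d8}
N_8(Y)-N_8(Y')=294\eta s^5+O(s^4).
\end{equation}

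For large $s$, the differences~\eqref{eq:d5} and~\eqref{eq:d8} have opposite signs. So one of $Y$, $Y'$ is not lexicographically optimal and the other does not maximize $N_8$. This contradicts Theorem~\ref{thm:BC}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We now assemble the results of the last three sections.

\begin{theorem}\label{thm:A}
There are infinitely many integers $c$ for which only finitely many UMRGs have corank $c$. More precisely, let $p$ be a sufficiently large prime, and let $c_p$ be the least corank of a cubic graph with cyclic connectivity greater than $p$. Then at least one of $c_p-1$ and $c_p-2$ has this property.
\end{theorem}
\begin{proof}
The numbers $3(c_p-1)-3$ and $3(c_p-2)-3$ differ by $3$. So we can choose $c\in\{c_p-1,c_p-2\}$ with $p\nmid3c-3$. Proposition~\ref{prop:few}, applied with $k=p+1$, gives $z(c)=p$ and $0<t(c)<3c-3$. Hence $3c-3$ does not divide $z(c)\,t(c)$. By Proposition~\ref{prop:div}, only finitely many UMRGs have corank $c$. Since $z(c)=p$, distinct primes give distinct values of $c$.
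\end{proof}

\begin{theorem}\label{thm:B}
For all sufficiently large $n$, the class $\mathcal C_{n,n+5}$ has a UMRG if and only if $n\not\equiv1,4\pmod{15}$. In that case, writing $n+5=15s+r$ with $0\leq r\leq14$, the graph $P[s\one+\one_{X_r}]$ minimizes every $\mu_k$ in its class, even if multigraphs are allowed.
\end{theorem}
\begin{proof}
The excluded residues correspond to $r\in\{6,9\}$. Let $m=n+5$. For $k\in\{4,5,6\}$, a fair subdivision of $P$ has $N_k=(1+o(1))N_k(P)(m/15)^k$. By Proposition~\ref{prop:dom}, for large $n$ this exceeds $N_k(D,\ell)$ for every $D\in\D_6\setminus\{P\}$ and every $\ell\geq0$ with sum $m$.

Suppose that $r\in\{6,9\}$ and that a UMRG exists. By Lemma~\ref{lem:fair}, we may take it to be $D[\ell]$ with $\ell$ fair. It maximizes $N_6$, so $D=P$. All fair subdivisions of $P$ in the class agree on $N_0$, $N_1$, and $N_2$, so it also maximizes $N_3$ among them. This contradicts Proposition~\ref{prop:place}.

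Now let $r\notin\{6,9\}$ and $\ell^*=s\one+\one_{X_r}$. By Theorem~\ref{thm:LS}, it suffices to show that $N_k(D,\ell)\leq N_k(P,\ell^*)$ for all $k$, all $D\in\D_6$, and all nonnegative integer vectors $\ell$ with sum $m$. For $k\leq2$ this holds because $\ell^*$ is fair. For $k\in\{4,5,6\}$ it follows from the first paragraph and Proposition~\ref{prop:place}.

For $k=3$, we use $N_3(D,\ell)\leq M_3(D,\ell)$. For every $D\in\D_6$, the form $Q$ of $M_3(D,\cdot)$ is given by~\eqref{eq:Q} with $k=3$. By Lemma~\ref{lem:bound}(iii), it is enough to consider $\ell=s\one+x$ with $x$ bounded. The first two terms of~\eqref{eq:expand} do not depend on $D$ or $x$. The third is smaller than for $(P,\one_{X_r})$ unless $x$ is the indicator vector of a balanced set. In that case $M_3(D,\ell)=N_3(P,\ell^*)$.
\end{proof}

\begin{theorem}\label{thm:C}
For all sufficiently large $n$ with $n\equiv2,5\pmod{21}$, the class $\mathcal C_{n,n+7}$ has no UMRG.
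\end{theorem}
\begin{proof}
Here the number of edges is congruent to $9$ or $-9$ modulo $21$. Suppose that infinitely many of these classes have a UMRG. By Lemma~\ref{lem:fair}, there is $D\in\D_8$ such that fair subdivisions of $D$ are UMRGs in infinitely many of them. By Proposition~\ref{prop:div}, $\zeta(D)\geq\zeta(H)=6$. So $D$ has girth at least $6$, and $D=H$. The chain lengths have the form $s\one\pm\one_X$ with $|X|=9$, which contradicts Proposition~\ref{prop:heawood}.
\end{proof}

Combining Corollary~\ref{cor:57} with Theorems~\ref{thm:B} and~\ref{thm:C} gives our last statement.

\begin{corollary}
For each $c\in\{5,6,7,8\}$, infinitely many classes of corank $c$ have no UMRG.
\end{corollary}

\end{document}
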